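\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On the singular points of homology projective spaces]
{On the singular points of hypersurfaces having the homology of a projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J70, 14J17; Secondary 32S20, 14E30}

\keywords{homology projective space, isolated singularities, defect of a linear system, orbifold Euler number}

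\begin{abstract}
We prove that a normal surface in $\PP^3$ with the integral homology of $\PP^2$ has at most two singular points, whatever its degree. The bound is sharp, and it is attained by surfaces with finite automorphism group.

In every odd dimension $n\geq 3$ no such bound exists: for each $d\geq 3$ we construct a hypersurface of degree $d$ with the integral homology of $\PP^n$ and exactly $d$ singular points.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $V:f=0$ be a hypersurface of degree $d\geq 2$ in the complex projective space $\PP^{n+1}$, with finite singular set $\Sigma$. We call $V$ a {\it homology $\PP^n$} if
\begin{equation}
\label{eq1}
H_j(V,\Z)\simeq H_j(\PP^n,\Z) \text{ for all } j.
\end{equation}
For $n=2$ we speak of a {\it homology plane}. This is then a normal surface in $\PP^3$.

For $n=1$ these are the rational cuspidal plane curves. Their number of singular points is bounded independently of $d$ by a theorem of Tono \cite{To}, and Koras and Palka \cite{KP} showed that the maximum is four. In higher dimensions, examples were found by Libgober \cite{Li}, by Choudary and Dimca \cite{CD} and by Barthel and Dimca \cite{BD}, who also classified the homology planes with a $\C^*$-action. This work leaves two questions, which to our knowledge have remained unanswered. Is the number of singular points of a homology $\PP^n$ bounded in terms of $n$ alone? Does every homology plane carry a $\C^*$-action?

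For surfaces with the Betti numbers of $\PP^2$ and only quotient singularities, the number of singular points is bounded by means of the orbifold Bogomolov--Miyaoka--Yau inequality, see \cite{Ko2}, \cite{HK}, and \cite{GKMR} for an affine analogue. These results do not apply here, because a homology plane of degree $d\geq 4$ always has a non-rational singular point. In fact there is no bound for abstract normal surfaces satisfying \eqref{eq1}, nor for surfaces in $\PP^3$ if $\Z$ is replaced by $\Q$, see Remark \ref{rkA}. So the proof must use both the embedding and the integral coefficients.

This is done in Section \ref{sec2}. For $n$ even, the condition \eqref{eq1} forces certain linear systems attached to the singular points to have a positive defect, in the sense of \cite{D0} and \cite[Chapter 6]{D1}. The torsion in the links shows that such a defect must come from a single point, and a simple singularity is too small to produce it. Apart from quadrics and cubic surfaces, this excludes all the simple singularities except $E_8$, see Theorem \ref{thmA}.

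In Section \ref{sec3} we combine this with the log minimal model program and obtain the main result, Theorem \ref{thmB}: {\it a homology plane has at most two singular points.}

Section \ref{sec4} is devoted to constructions. Proposition \ref{propC} gives homology planes with two singular points and a finite automorphism group. Hence the bound is sharp and the second question has a negative answer. Theorem \ref{thmD} answers the first question negatively in every odd dimension $n\geq 3$. We do not settle it in the even dimensions $n\geq 4$.

We close the Introduction with some standard facts, for which we refer to \cite{Mi} and \cite{D1}. Assume $n\geq 2$. For $a\in\Sigma$, let $L_a$ be the link of $(V,a)$ and $\Delta_a(t)$ the characteristic polynomial of the monodromy $T_a$ on the middle homology of the Milnor fiber. The link is $(n-2)$-connected and $H_{n-1}(L_a,\Z)$ is the cokernel of $T_a-1$. When this group is finite, one has
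\begin{equation}
\label{eq2}
|H_{n-1}(L_a,\Z)|=|\Delta_a(1)|.
\end{equation}
The polynomial $\Delta_a$ is a product of cyclotomic polynomials $\Phi_N$. For $N>1$, the value $\Phi_N(1)$ is $p$ if $N$ is a power of a prime $p$, and is $1$ otherwise. For a simple singularity and $n$ even, $T_a$ is a Coxeter element and $H_{n-1}(L_a,\Z)$ is the discriminant group of the corresponding root lattice. Coefficients are integral unless otherwise indicated.

\section{Defects and simple singularities in even dimensions} \label{sec2}

Let $V:f=0$ be a homology $\PP^n$ of degree $d$, with $n\geq 2$ even, and set $U=\PP^{n+1}\setminus V$.

We begin with the links. Removing from $V$ open conical neighborhoods of the singular points gives a compact oriented manifold $M$ with boundary $L=\coprod_a L_a$. By duality, $H_n(M)=H^n(V)$ and $H_{n-1}(M)=H^{n+1}(V)=0$. The homology sequence of $(M,L)$ becomes
$$H^n(V)\xrightarrow{\ \cap [V]\ } H_n(V)\longrightarrow H_{n-1}(L)\longrightarrow 0.$$
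Let $h$ be the hyperplane class. The cokernel of $H^n(\PP^{n+1})\to H^n(V)$ embeds in $H_{n+1}(U)$, which is torsion free because $U$ is smooth and affine of dimension $n+1$. Hence $h^{n/2}$ generates $H^n(V)\simeq\Z$. Since $\langle h^n,[V]\rangle=d$, we get
\begin{equation}
\label{link}
\bigoplus_{a\in\Sigma}H_{n-1}(L_a)\simeq \Z/d\Z.
\end{equation}
Thus the integers $|\Delta_a(1)|$ are pairwise coprime and their product is $d$.

\medskip

Next we pass to the complement. Fix $\beta\in\frac1d\Z$ with $\lambda=\exp(2\pi i\beta)\ne 1$. Let $\Omega$ be the contraction of $dx_0\wedge\dots\wedge dx_{n+1}$ with the Euler vector field. The multivalued forms
\begin{equation}
\label{forms}
\frac{A\,\Omega}{f^{\beta}},\qquad A \text{ homogeneous of degree } \beta d-n-2,
\end{equation}
define classes in $H^{n+1}(U,\LL)$, where $\LL$ is the rank one local system determined by $f^\beta$. Its monodromy around $V$ is nontrivial. So, for the inclusion $j:U\to\PP^{n+1}$, the morphism $j_!\LL\to Rj_*\LL$ is an isomorphism outside $\Sigma$. With $B_a$ a small neighborhood of $a$, this gives the exact sequence
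$$H^q(U,\LL)\xrightarrow{\ \rho_q\ }\bigoplus_{a\in\Sigma}H^q(B_a\setminus V,\LL)\longrightarrow H^{q+1}_c(U,\LL)\longrightarrow H^{q+1}(U,\LL).$$
The manifolds $U$ and $B_a\setminus V$ are Stein of dimension $n+1$. It follows from this sequence and from duality that $H^q_c(U,\LL)=0$ for $q\ne n+1,n+2$, and that $H_c^{n+2}(U,\LL)$ is the cokernel of $\rho_{n+1}$. As $n$ is even,
$$\dim H_c^{n+2}(U,\LL)-\dim H_c^{n+1}(U,\LL)=\chi(U)=(n+2)-(n+1)=1.$$
We conclude that
\begin{equation}
\label{defect}
\rho_{n+1} \text{ is not surjective.}
\end{equation}
By the Wang sequence of the Milnor fibration, the dimension of $H^{n+1}(B_a\setminus V,\LL)$ is at most the multiplicity of $\lambda$ as a root of $\Delta_a$.

\medskip

Assume now that $n(d-2)\geq 4$ and that $a\in\Sigma$ is a simple singularity other than $E_8$. By \eqref{link} it is not of type $D_r$ with $r$ even, since the discriminant group would be $(\Z/2\Z)^2$. In suitable local coordinates, $V$ has the equation
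$$g=g_0(z_0,z_1)+z_2^2+\dots+z_n^2=0,$$
with $g_0$ as in the following table. The table also fixes a prime $p$ and a monomial $m$.
$$
\begin{array}{c|c|c|c|c}
\text{type} & g_0 & \Delta_a(t) & p & m\\ \hline
A_{r-1} & z_0^r+z_1^2 & (t^r-1)/(t-1) & \text{any } p\mid r & z_0^{r/p-1}\\
D_r,\ r \text{ odd} & z_0^2z_1+z_1^{r-1} & (t^{r-1}+1)(t+1) & 2 & z_0\\
E_6 & z_0^3+z_1^4 & \Phi_3\Phi_{12} & 3 & z_1\\
E_7 & z_0^3+z_0z_1^3 & \Phi_2\Phi_{18} & 2 & z_1^2
\end{array}
$$
In each case $p$ divides $\Delta_a(1)$, hence $p$ divides $d$, and we may take
$$\beta=\frac n2+\frac1p .$$
Then $\lambda$ has order $p$ and is a simple root of $\Delta_a$. It is not a root of $\Delta_{a'}$ for $a'\ne a$, because $\Delta_{a'}(1)$ is prime to $p$. Therefore the target of $\rho_{n+1}$ reduces to $H^{n+1}(B_a\setminus V,\LL)$, which has dimension at most one.

Give the $z_i$ the weights for which $g$ has weight $1$. Let $\xi$ be the corresponding Euler vector field, and put $dz=dz_0\wedge\dots\wedge dz_n$. One reads from the table that $m\,dz$ has weight $\beta$. Moreover, $m$ has weight $<1/2$ and is the only monomial of its weight. We claim that, for a holomorphic germ $\varphi$,
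\begin{equation}
\label{local}
\left[\frac{\varphi\,dz}{g^\beta}\right]\ne 0 \text{ in } H^{n+1}(B_a\setminus V,\LL) \text{ if the coefficient of $m$ in $\varphi$ is nonzero.}
\end{equation}
Indeed, take $B_a$ to be a small polydisc. If $\omega$ is a polynomial $(n+1)$-form of weight $w$, then
$$d\left(g^{-\beta}\iota_\xi\omega\right)=(w-\beta)g^{-\beta}\omega.$$
The nonzero numbers $w-\beta$ are bounded away from $0$, so the sum of all the terms of weight $\ne\beta$ has a convergent primitive. This reduces the claim to $\varphi=m$, and then we may work on $\C^{n+1}\setminus g^{-1}(0)$. This space is covered by $\C^*\times F$, with $F=g^{-1}(1)$, through the weighted action. Our form pulls back to a nonzero multiple of
$$\frac{ds}{s}\wedge\iota_\xi(m\,dz)|_F .$$
The monomial $m$ belongs to a monomial basis of the Milnor algebra of $g$, and the forms $\iota_\xi(m\,dz)|_F$ attached to such a basis give a basis of $H^n(F,\C)$, see \cite[Chapter 6]{D1}. The K\"unneth formula proves \eqref{local}.

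It remains to compare degrees. The polynomials $A$ in \eqref{forms} have degree
$$\beta d-n-2=\frac{n(d-2)}2-2+\frac dp\geq \frac dp\geq \deg m.$$
The last inequality follows from the table, since $\Delta_a(1)$ divides $d$ and $d\geq 3$. In an affine chart centered at $a$, replace each $z_i$ in $m$ by its linear part, and homogenize the result to a polynomial $A$ of degree $\beta d-n-2$. Near $a$, the form \eqref{forms} is then $\varphi\,dz/g^\beta$, where
$$\varphi=c\,m+(\text{terms of order}>\deg m),\qquad c\ne 0.$$
By \eqref{local}, the map $\rho_{n+1}$ is surjective, in contradiction with \eqref{defect}. We have proved the following.

\begin{thm}
\label{thmA}
Let $V$ be a homology $\PP^n$ of degree $d\geq 3$, with $n$ even and $(n,d)\ne(2,3)$. Then every simple singularity of $V$ is of type $E_8$.
\end{thm}

\begin{rk}
\label{rkLow}
A homology plane $X$ of degree $d=2$ or $3$ has exactly one singular point. Indeed, a smooth surface of degree $d$ has Euler number $4$ or $9$, while $\chi(X)=3$. So the Milnor numbers of $X$ add up to at most $6$, and all the singularities are simple and different from $E_8$. Each of them contributes a nonzero group to \eqref{link}, and $d$ is prime.
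\end{rk}

\section{Homology planes: minimal models and the number of singular points} \label{sec3}

Let $X\subset\PP^3$ be a homology plane of degree $d\geq 4$. A rational hypersurface singularity of dimension two is simple. By Theorem \ref{thmA}, the singular set of $X$ therefore consists of $r\geq 0$ points of type $E_8$ and a set $\Sigma'$ of $k$ non-rational points. By \eqref{link}, we have $k\geq 1$ and all the links are rational homology spheres. Our aim is to show that $k+r\leq 2$.

Let $Y_0\to X$ be a log resolution of the points of $\Sigma'$ which is an isomorphism elsewhere, so that $Y_0$ keeps the $E_8$ points. Its reduced exceptional divisor $D_0$ is a disjoint union of $k$ trees of smooth rational curves. The singularity $E_8$ is factorial, so a complete curve $C\subset X\setminus\Sigma'$ is a Cartier divisor on $X$. Since $H^2(X,\Q)=\Q h$, we get
\begin{equation}
\label{pos}
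C^2>0 \text{ for every complete curve } C\subset X\setminus\Sigma'.
\end{equation}

We use the following results on a projective dlt surface pair $(Y,D)$ with $D$ reduced, see \cite{KM} and \cite{FA}. The surface $Y$ has quotient singularities, which are rational. The components of $D$ are smooth and meet transversally, at smooth points of $Y$. At a singular point of $Y$ lying on $D$, the pair is the quotient of $(\C^2,\text{an axis})$ by a cyclic group of some order $m$ acting freely off the origin. If a component $S$ of $D$ meets the rest of $D$ in $v$ points and contains singular points of orders $m_i$, then
\begin{equation}
\label{adj}
(K_Y+D)\cdot S=2g(S)-2+v+\sum_i\Big(1-\frac1{m_i}\Big).
\end{equation}
If $C$ is contracted by a birational step of the $(K_Y+D)$-minimal model program, then $C\cap D$ is connected \cite[Theorem 17.4]{FA}. If $K_Y+D$ is nef, then it is semi-ample \cite[Chapter 11]{FA}.

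We also need the orbifold Bogomolov--Miyaoka--Yau inequality, in the form proved by Langer \cite{La}. Let $B\leq D$ be a boundary whose coefficients are equal to $1$ or to $1-1/l$ with $l$ a positive integer. If a multiple of $K_Y+B$ is effective, then
\begin{equation}
\label{BMY}
(K_Y+B)^2\leq 3\,e_{orb}(Y,B).
\end{equation}
Here $e_{orb}(Y,B)$ is the Euler number of $Y\setminus\lfloor B\rfloor$, each point being weighted by the inverse of the order of its local orbifold group. For an $E_8$ point outside $B$, this order is $120$.

\begin{lem}
\label{lem1}
Let $Y$ be a projective surface with rational singularities. Let $\phi:Y\to Y'$ be either a birational morphism onto a surface with rational singularities, or a morphism onto a smooth curve with general fiber $\PP^1$. Then any irreducible curve $C$ in a fiber of $\phi$ is isomorphic to $\PP^1$ and contains no $E_8$ point of $Y$.
\end{lem}

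\proof
In both cases $R^1\phi_*\OO_Y=0$ and the fibers have dimension at most one. Hence $H^1(C,\OO_C)=0$ and $C\simeq\PP^1$. At an $E_8$ point, $C$ would be a smooth Cartier divisor, which would force $Y$ to be smooth there.
\endproof

\begin{lem}
\label{lem2}
One has $r\leq 1$.
\end{lem}

\proof
The manifold $M$ of Section \ref{sec2} has $b_1=0$ and $b_2=1$, and its boundary consists of rational homology spheres. So a resolution of $X$ has $b_1=0$ and $b_2^+=1$, that is, $q=p_g=0$.

Assume $r\geq 1$ and run the minimal model program for $K_{Y_0}$, with no boundary. By Lemma \ref{lem1}, each step contracts a $(-1)$-curve in the smooth locus, and the program cannot end with a fibration over a curve. It ends with a surface $Z$ whose singularities are $r$ points $E_8$, and on which $K_Z$ or $-K_Z$ is nef. The minimal resolution $\tilde Z$ is crepant, and Noether's formula gives
$$0\leq K_Z^2=10-b_2(\tilde Z)\leq 9-8r.$$
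\endproof

\begin{prop}
\label{propB}
Assume that $k+r\geq 3$. Then $(k,r)$ is $(3,0)$ or $(2,1)$. Moreover, there is a projective birational morphism $\pi:Y\to X$, which is an isomorphism outside $\Sigma'$, with the following properties.

\smallskip

\noindent (i) The reduced exceptional divisor $D$ is a disjoint union of $k$ trees of smooth rational curves, and $(Y,D)$ is dlt.

\smallskip

\noindent (ii) The divisor $P=K_Y+D$ is nef, and $P^2\leq r/40$.

\smallskip

\noindent (iii) Each connected component of $D$ contains a curve $S$ with $P\cdot S>0$.
\end{prop}

\proof
By Lemma \ref{lem2} we have $k\geq 2$. Run the minimal model program for the dlt pair $(Y_0,D_0)$, and denote by $(Y_i,D_i)$ the successive pairs. We show by induction that the images of the $k$ trees in $D_0$ are curves and are the $k$ connected components of $D_i$, and that $Y_i\setminus D_i$ is an open subset of $X\setminus\Sigma'$ containing the $E_8$ points. Let $C\subset Y_i$ be the next curve to be contracted.

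Suppose that $C$ is a whole connected component of $D_i$. Then the exceptional fiber of $Y_0$ over some $a\in\Sigma'$ is mapped to a point by $\phi:Y_0\to Y_{i+1}$. Since $R^1\phi_*\OO_{Y_0}=0$, every subscheme $Z$ supported on this fiber has $H^1(Z,\OO_Z)=0$. So $(X,a)$ is rational, which is false. Hence a step with $C\subset D_i$ changes neither the complement of the boundary nor the number of connected components.

Suppose that $C\not\subset D_i$. As $C^2<0$, the curve $C$ meets $D_i$ by \eqref{pos}. It does so in a single point, since $C\cap D_i$ is connected. By Lemma \ref{lem1}, $C\simeq\PP^1$ and $C$ avoids the $E_8$ points. This step keeps the number of connected components and removes an affine line from $Y_i\setminus D_i$. The induction is complete.

Let $(Y,D)$ be the last pair, and let $s$ be the number of steps with $C\not\subset D_i$. Then
$$\chi(Y\setminus D)=3-k-s.$$
Since $D$ is disconnected, $Y$ does not have Picard number one. Suppose that $Y$ is a Mori fiber space over a curve, with general fiber $G$. Then $D\cdot G<2$, and $D\cdot G>0$ by \eqref{pos}. So $D$ has exactly one horizontal component. The fibers are irreducible, so every other component meets this one, and $D$ is connected, a contradiction. Therefore $P=K_Y+D$ is nef, and \eqref{BMY} gives
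$$0\leq P^2\leq 3\Big(3-k-s-\frac{119}{120}\,r\Big).$$
Together with $r\leq1$ and $k+r\geq 3$, this yields $s=0$, the stated values of $(k,r)$, and (ii). As $s=0$, only components of $D_0$ were contracted. Hence $Y_0\to X$ factors through $Y$, and (i) holds.

If $P$ were numerically trivial on $\pi^{-1}(a)$, with $a\in\Sigma'$, then $K_Y+D=\pi^*K_X$ near this fiber, and $(X,a)$ would be log canonical. A non-rational log canonical surface singularity is simple elliptic or a cusp, see \cite[Chapter 4]{KM}. Its link has $b_1>0$, contrary to \eqref{link}. This proves (iii).
\endproof

We now show that a pair $(Y,D)$ as in Proposition \ref{propB} cannot exist.

\medskip

Suppose that $P^2=0$. By (iii), the semi-ample divisor $P$ is not numerically trivial, so it defines a fibration of $Y$ over a curve. The curves $S$ in (iii) are horizontal. For a general fiber $G$, the equality $P\cdot G=0$ gives
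$$2-2g(G)=D\cdot G\geq k\geq 2.$$
Hence $G\simeq\PP^1$ and $(k,r)=(2,1)$. The $E_8$ point lies on some fiber, which contradicts Lemma \ref{lem1}.

\medskip

Suppose that $P^2>0$. Then $(k,r)=(2,1)$ and $P^2\leq 1/40$. Write $D=D'\sqcup D''$ for the two connected components, in either order, and set
$$b=P\cdot D''>0.$$
We bound $b$ by lifting pluricanonical sections from the boundary, a standard device for log surfaces of general type, compare \cite{Ko1}. Let $\Theta=\sum(1-1/m_i)\,y_i$, the sum being over the singular points $y_i$ of $Y$ on $D$. Taking invariants in the local cyclic covers gives, for $l\geq 2$, the exact sequence
$$0\to\OO_Y(K_Y+(l-1)P)\to\OO_Y(lP)\to\omega_D^{\otimes l}(\lfloor l\Theta\rfloor)\to 0.$$
Since $P$ is nef and big, the first sheaf has no $H^1$, by the Kawamata--Viehweg vanishing theorem. So every section of the last sheaf lifts to $Y$.

On a component $S$ of $D'$, with the notation of \eqref{adj}, the last sheaf has degree
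\begin{equation}
\label{deg}
l(v-2)+\sum_i\Big\lfloor l\Big(1-\frac1{m_i}\Big)\Big\rfloor .
\end{equation}
For $l=6$, the terms of the sum are $3$ for $m_i=2$, $4$ for $3\leq m_i\leq 5$, and $5$ for $m_i\geq 6$. Since $P\cdot S\geq 0$, there are at least two terms if $v=1$. If $v=0$, there are either at least four terms, or three terms with $\sum 1/m_i\leq 1$. It follows that \eqref{deg} is nonnegative for $l=6$, except possibly when $v=0$ and the orders are $(2,m_2,m_3)$ with $m_2,m_3\geq 4$. In that case $D'=S$, and \eqref{deg} is zero for $l=4$.

A line bundle of nonnegative degree on each component of a tree of rational curves has a nonzero section. Extend such a section by zero on $D''$ and lift it. We find that $lP-D''$ is linearly equivalent to an effective divisor for $l=4$ or $l=6$. In both cases a multiple of $P-\frac16D''$ is effective. Intersecting with the nef divisor $P$, we obtain
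\begin{equation}
\label{b1}
b\leq 6P^2\leq \frac3{20}<\frac16 .
\end{equation}
For $g(S)=0$, a positive value of \eqref{adj} is at least $1/6$, unless $v=0$ and $S$ contains exactly three singular points. By (iii) and \eqref{b1}, the divisor $D''$ is therefore a single curve $S$, and
$$b=1-\frac1{m_1}-\frac1{m_2}-\frac1{m_3}.$$

Near $S$ we have $P=\pi^*K_X-cS$, where $c$ is an integer because $K_X$ is Cartier. From $b=-cS^2$ we get $c\geq 1$ and $S^2\geq -b$. Now apply \eqref{BMY} to the boundary $B=D'+\frac56S$, for which $K_Y+B=P-\frac16S$ has an effective multiple. The local orbifold groups along $S$ have order $6$, except at three points where the orders are $6m_i$. Hence $e_{orb}(Y,B)=\frac1{120}-\frac b6$, and
$$P^2-\frac b3+\frac{S^2}{36}\leq \frac1{40}-\frac b2 .$$
Using $P^2\geq b/6$ and $S^2\geq -b$, we get $11b/36\leq 1/40$, so that $b<1/12$. The only triples $(m_1,m_2,m_3)$ with $0<b<1/12$ are
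$$(2,3,7),\ (2,3,8),\ (2,3,9),\ (2,3,10),\ (2,3,11),\ (2,4,5).$$
The divisor $m_1m_2m_3S$ is Cartier, so $-S^2\geq 1/(m_1m_2m_3)$. For each of the six triples we obtain
$$0<cb=\frac{b^2}{-S^2}\leq m_1m_2m_3\,b^2\leq\frac{25}{66}.$$
The same estimate holds for the numbers $c',b'$ attached to $D'$. Since $K_X^2=P^2+cb+c'b'$, it follows that
$$0<K_X^2\leq\frac1{40}+\frac{50}{66}<1.$$
This is impossible, because $K_X^2=d(d-4)^2$ is an integer.

\medskip

Hence $k+r\leq 2$. Together with Remark \ref{rkLow}, this proves the main result.

\begin{thm}
\label{thmB}
Let $X$ be a normal surface of degree $d$ in $\PP^3$ with the integral homology of $\PP^2$. Then $X$ has at most two singular points. If $d\geq 4$, then $X$ has a non-rational singular point, and a second singular point, if present, is either non-rational or of type $E_8$.
\end{thm}

\section{Examples in dimension two and in odd dimensions} \label{sec4}

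Both possibilities for the second point in Theorem \ref{thmB} occur, and they occur without a torus action.

\begin{prop}
\label{propC}
For $e\geq 2$ and $d=2e+1$, the surface
$$X_e:\ z^d+w(xw+y^2)^e+w^2y^{2e-1}=0$$
is a homology plane with exactly two singular points, and its automorphism group is cyclic of order $d$. For $e=2$ one of the singular points is of type $E_8$. For $e\geq 3$ both are non-rational.
\end{prop}

\proof
The plane $w=0$ meets $X_e$ along a line. The affine part of $X_e$ is given by
\begin{equation}
\label{aff}
(x+y^2)^e+y^{2e-1}+z^{2e+1}=0,
\end{equation}
so it is isomorphic to a Brieskorn surface with pairwise coprime exponents. It is thus the open cone over an integral homology sphere, and its compactly supported cohomology is $\Z$, placed in degree $4$. It follows that $X_e$ has the cohomology groups of $\PP^2$.

The origin is the only singular point of \eqref{aff}. It has multiplicity $e$, and it is of type $E_8$ for $e=2$ and non-rational for $e\geq 3$. On the line $z=w=0$, the derivative of the equation with respect to $w$ is $y^{2e}$. So the only other singular point is $y=z=w=0$. Its tangent cone is $w^{e+1}=0$, and it is non-rational since $e+1\geq 3$.

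An automorphism of $X_e$ preserves the class $h$. It then preserves $\OO(1)$, because $H^1(X_e,\OO)=0$, and so it is projective linear. It fixes the two singular points, whose multiplicities differ, and it preserves the plane $w=0$. Hence it is a linear map of $\C^3$ which multiplies \eqref{aff} by a constant. The homogeneous parts of \eqref{aff} of degrees $e$, $2e$ and $2e+1$ are $x^e$, $y^{2e}$ and $z^d$, so this map is diagonal. Comparing the monomials $y^{2e}$, $y^{2e-1}$, $xy^{2e-2}$ and $z^d$, we see that it fixes $x$ and $y$ and multiplies $z$ by a $d$-th root of unity.
\endproof

We turn to the case when $n\geq 3$ is odd. Fix $d\geq 3$, put $q=d-1$ and $k=n-2$, and let $V(n,d)\subset\PP^{n+1}$ be defined by
\begin{equation}
\label{odd}
f=y(x^q-w^q)+wz_1^q+z_1z_2^q+\dots+z_{k-1}z_k^q+t^d=0.
\end{equation}
The chain of monomials in the $z_i$ is borrowed from the examples in \cite{Li} and \cite{BD}. It is the first term which produces many singular points.

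\begin{thm}
\label{thmD}
For $n\geq 3$ odd and $d\geq 3$, the hypersurface $V(n,d)$ is a homology $\PP^n$ with exactly $d$ singular points.
\end{thm}

\proof
At a singular point we have $t=0$, $x^q=w^q$ and $yx^{q-1}=0$. So either $y=0$ or $x=w=0$. In both cases $\partial f/\partial w=0$ gives $z_1=0$, and the derivatives with respect to the $z_i$ then give $z_2=\dots=z_k=0$. The singular points are thus the $q$ points with $x^q=w^q$ and all other coordinates zero, and the point where only $y$ is nonzero.

Write $V=V(n,d)$ and $V_\infty=V\cap\{x=w=0\}$. The set $V_\infty$ is the projective cone over
$$W_k=\{z_1z_2^q+\dots+z_{k-1}z_k^q+t^d=0\}\subset\PP^k.$$
Here $W_1$ is a point. For $k\geq 3$, the part $z_2\ne 0$ of $W_k$ is isomorphic to $\C^{k-1}$, and the part $z_2=0$ is the projective cone over $W_{k-2}$. By the Thom isomorphism, the projective cone over a variety with the cohomology groups of $\PP^j$ has those of $\PP^{j+1}$. As $k$ is odd, induction shows that $W_k$ has the cohomology groups of $\PP^{k-1}$. Hence $V_\infty$ has those of $\PP^{n-2}$.

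Consider now the map $\psi=(x:w):V\setminus V_\infty\to\PP^1$. Over a point with $x^q\ne w^q$ we can solve for $y$, and the fiber is $\C^{n-1}$. The other fibers are isomorphic to $\C\times Z$, where $Z\subset\C^{k+1}$ is the weighted homogeneous isolated singularity
$$g(z)+t^d=0,\qquad g=z_1^q+z_1z_2^q+\dots+z_{k-1}z_k^q.$$
By the formula of Milnor and Orlik \cite{MO}, the characteristic polynomial of the monodromy of $g$ is
$$\prod_{j=0}^k\big(\tau^{q^j}-1\big)^{(-1)^{k-j}}.$$
The orders of its roots divide $q^k$, and $1$ is not a root because $k$ is odd. By the Thom--Sebastiani theorem, the monodromy eigenvalues of $g+t^d$ are the products of these roots with the nontrivial $d$-th roots of unity. Since $q$ and $d$ are coprime, the order of each product has two distinct prime factors. By \eqref{eq2}, the link of $Z$ is an integral homology sphere for $k\geq 3$. For $k=1$ it is a circle. So every fiber of $\psi$ is reduced and irreducible, and has the compactly supported cohomology of $\C^{n-1}$.

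It follows that $R^i\psi_!\Z=0$ for $i\ne 2n-2$. The sheaf $R^{2n-2}\psi_!\Z$ does not change if we remove the singular lines $\C\times\{0\}$ of the special fibers, since $2n-3>2$. After this removal, $\psi$ is a surjective holomorphic submersion with connected fibers, and integration along the fibers identifies this sheaf with the constant sheaf $\Z$. By the Leray spectral sequence, $H_c^i(V\setminus V_\infty)$ is $\Z$ for $i=2n-2$ and $i=2n$, and vanishes otherwise. The exact sequence of the pair $(V,V_\infty)$ completes the proof.
\endproof

\begin{rk}
\label{rkA}
(i) Theorem \ref{thmB} fails with rational coefficients. The surface $y(x^{d-1}-w^{d-1})+t^d=0$, with $d\geq 3$, has $d$ singular points. The complement of the point $x=w=t=0$ maps to $\PP^1$, and all the reduced fibers are affine lines. As in the proof above, one finds the rational cohomology of $\PP^2$.

\smallskip

\noindent (ii) It also fails for normal surfaces which are not hypersurfaces. Take a Seifert fibered integral homology sphere with $k\geq 3$ multiple fibers. It is the link of a weighted homogeneous surface singularity. The natural compactification of this affine surface is the mapping cone of the Seifert fibration onto $S^2$. It has the integral homology of $\PP^2$ and $k+1$ singular points, of which $k$ are cyclic quotient singularities. These are the kind of points excluded in $\PP^3$ by Theorem \ref{thmA}.
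\end{rk}

For $n\geq 4$ even, Theorem \ref{thmA} still applies, but we have no substitute for the arguments of Section \ref{sec3}. The construction \eqref{odd} does not work either, since $g$ then has the monodromy eigenvalue $1$. The following remains open.

\begin{question}
For $n\geq 4$ even, does every homology $\PP^n$ have at most two singular points?
\end{question}

\end{document}
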